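# Size-Invariant Sampling of Excitation Energy Transfer with Complex-valued Gaussian Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Excitation energy transfer in a large antenna is commonly modeled by a Frenkel exciton with one phonon bath per site. Complex-valued Gaussian processes represent these baths exactly, but their variance generally grows exponentially with time. We construct a sampling scheme with a proved error and cost. It returns normalized wave functions whose average is the reduced density matrix at time $T$, up to $\varepsilon$ in trace norm. Suppose that the bath correlation decays as $t^{-2}$ or faster. Then, for any exciton Hamiltonian and at any coupling and temperature, the cost is that of $\mathrm{poly}(T/\varepsilon)$ matrix-vector products.

Our main result concerns Ohmic baths at nonzero temperature with no gap in their spectrum. On every network of bounded degree, the total cost is then $\mathrm{poly}(T/\varepsilon)$, independent of the number of sites, even when exponentially many sites are within reach. We also prove that no classical algorithm has this property for a cubic super-Ohmic bath. The low-frequency shape of the spectral density therefore decides whether size-invariant simulation is possible.

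## I. Introduction

Energy transfer in light-harvesting complexes and molecular aggregates takes place in a phonon environment that is often neither weak nor fast. Its effect is contained in the Feynman–Vernon influence functional [1], which couples the exciton's positions at different times. A useful numerical method must handle this memory for long times and for many chromophores.

Stochastic methods trade the memory for a Gaussian random field [2,3]. Chen, Cao and Silbey [4] built such a field for an arbitrary spectral density and sampled it by covariance decomposition, with large antennas in view. Their sampler is restricted to high temperature, where the field is real. At general temperature the propagation is not unitary. Optimized noise reduces the resulting growth of the variance but does not remove it [5]. Tilloy [6] sampled normalized non-Markovian trajectories with an auxiliary complex field, for short times.

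Two more recent approaches address large aggregates. The adaptive hierarchy of pure states [7] exploits the localization of trajectories, and its cost is observed to become independent of the number $N$ of sites. To our knowledge no bound on that cost has been proved. Huang, Lin and Xie [8] replace the $N$ baths by $R$ shared quantum baths and prove an error $A_t/R$ independent of $N$. Their constant $A_t$ grows exponentially with time, and the shared baths must still be propagated. Rigorous long-time results concern the compression of one bath [9] or systems of fixed dimension, with polynomial bond dimension for an Ohmic spin [10] and quasipolynomial cost for smooth baths [11].

In this paper we prove a bound that is polynomial in time and accuracy and independent of $N$. For white noise this is elementary, because dephasing amounts to measuring the position at random times. A thermal bath has no white component, since its spectrum is exponentially small at large negative frequency. Instead we single out a few modes of each bath and show that they record the exciton's position at a rate that is uniform over all networks.

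Several tools are borrowed. The auxiliary field is that of Ref. [6]. Our nested average is related to multilevel blocking [12] and to tensor Monte Carlo [13]. Our sampler adapts the gate-by-gate method of Bravyi, Gosset and Liu [14], and resembles the hidden-variable reading of quantum state diffusion [15].

The rest of the paper has four parts: 1. Sec. II fixes the model and its path sum; 2. Sec. III constructs the Gaussian processes and the recording modes; 3. Sec. IV gives the sampling scheme; 4. Sec. V states the cost bounds and the lower bound. Longer derivations are in the appendices. All results are analytical.

## II. Influence Functional

With $\hbar=1$ and $P_j=|j\rangle\langle j|$, the Hamiltonian is

$$H=H_S+\sum_{j=1}^N P_j\otimes B_j+H_B ,\qquad \|H_S\|\le\Delta,\quad \Delta\ge1. \tag{1}$$

The harmonic baths are independent and identical. They start in equilibrium at inverse temperature $\beta$, and the exciton starts in a pure state $\psi_0$. Extending the spectral density $J$ to an odd function, we have

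$$C(t)=\langle B_j(t)B_j(0)\rangle=\int\frac{d\omega}{2\pi}S(\omega)e^{-i\omega t},\qquad S(\omega)=\frac{2\pi J(\omega)}{1-e^{-\beta\omega}} . \tag{2}$$

We assume that, for some constant $A$,

$$|C(t)|\le A\min(|t|^{-1/2},|t|^{-2}). \tag{H1}$$

Two integrations by parts give (H1) whenever $S$ is integrable and $S'$ has bounded variation. This covers Ohmic and cubic densities with exponential or Gaussian cutoff, and Brownian oscillators, at any temperature including zero. The Drude density also qualifies, since its singularity at $t=0$ is logarithmic.

We purify each bath, so that it starts in a Fock vacuum $|0\rangle$. Let the final time $T$ be a positive integer, and divide each unit of time into $w$ steps of length $\delta=1/w$. Let $X_{jn}$ be the integral of $B_j(t)$ over step $n$. The discrete evolution has $2wT$ *stages*,

$$\Psi_{n-1/2}=W_n\Psi_{n-1},\qquad \Psi_n=e^{-i\delta H_S}\Psi_{n-1/2},\qquad W_n=\sum_jP_j\,e^{-iX_{jn}} . \tag{3}$$

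Appendix A shows that, up to a global phase,

$$\|\Psi(T)-\Psi_{wT}\|\le c_A\,T^2\Delta^2\delta^{1/2}, \tag{4}$$

where $c_A\ge1$ depends only on $A$.

The reduced state of (3) depends on the baths only through the positive semidefinite matrix $G_{nl}=\langle X_{jn}X_{jl}\rangle$. We may therefore choose any factorization $G=FF^\dagger$ and write $X_{jn}=F_n\cdot a_j+\bar F_n\cdot a_j^\dagger$. Here $F_n$ is row $n$ of $F$, and $a_j$ is a vector of vacuum modes.

A path $\gamma$ lists the site $\gamma_l$ occupied when $W_l$ acts, and a final site $\gamma_*$. Let $\mathcal A(\gamma)$ be the product of $\psi_0(\gamma_1)$ and the matrix elements of the factors $e^{-i\delta H_S}$. Normal ordering gives, at every stage,

$$\Psi=\sum_\gamma\mathcal A(\gamma)\,e^{-K(\gamma)/2}\,|\gamma_*\rangle\otimes e^{-i\sum_l\bar F_l\cdot a^\dagger_{\gamma_l}}|0\rangle,\qquad K(\gamma)=\sum_{n,l}K_{nl}\mathbf 1[\gamma_n=\gamma_l]. \tag{5}$$

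The sums run over the steps already taken, and $K_{nl}=K_{ln}=G_{nl}$ for $n\ge l$. The overlap of the bath vectors of two paths is the influence functional. We write $\Psi^{\mathcal A}$ for the vector (5) with a general weight $\mathcal A$.

We will twice use the following identity for independent real Gaussian phases of mean zero and variance $d$:

$$\mathbb E\,e^{-i\theta_i+i\theta_j}=e^{-d}\,e^{d\,\mathbf 1[i=j]} . \tag{6}$$

## III. Complex Gaussian Processes and Random Evolution Operator

### A. Random Evolution Operator

Let $K$ be any complex symmetric matrix. Choose square roots $R_{nl}=R_{ln}$ of its entries. Let $Z$ be a Hermitian Gaussian matrix with $\mathbb E Z_{nl}Z_{n'l'}=\mathbf 1[n=l',\,l=n']$. Then $\zeta_n=\sum_lR_{nl}Z_{nl}$ satisfies

$$\mathbb E\,\zeta_n\zeta_l=K_{nl},\qquad \mathbb E\,\zeta_n\bar\zeta_l=\mathbf 1[n=l]\sum_{l'}|K_{nl'}| . \tag{7}$$

Take an independent copy $\zeta_{jn}$ at each site. The average of $\exp(-i\sum_l\zeta_{\gamma_ll})$ is then $e^{-K(\gamma)/2}$. Let $\Phi_\zeta$ be the vector (5) with this random exponential in place of $e^{-K(\gamma)/2}$. It is generated by a time-local evolution, and $\mathbb E\Phi_\zeta=\Psi$.

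The second covariance in (7) is diagonal, so by (6) its effect is pure dephasing times a scalar. This yields $\mathbb E\|\Phi_\zeta\|^2=\exp\sum_{n,l}|K_{nl}|$, which is independent of $N$ but exponential in $T$. We next remove the exponential growth.

### B. Nested Averaging

Let $L=\lceil\log_2T\rceil$. Consider the binary tree of nodes $\nu=(\ell,b)$ with $0\le\ell\le L$ and $0\le b<2^{L-\ell}$. The parent of $(\ell,b)$ is $(\ell+1,\lfloor b/2\rfloor)$. Give $\nu$ the interval $I_\nu=[b2^\ell,(b+2)2^\ell]$, which lies inside that of its parent.

Consider two steps lying in the unit intervals $[c,c+1]$ and $[c',c'+1]$, with $c\ge c'$. Assign the pair to $(\ell,\lfloor c'/2^\ell\rfloor)$, where $\ell\ge0$ is the least level with $c-c'\le2^\ell$. This splits $K=\sum_\nu K^\nu$ into symmetric matrices supported on $I_\nu\times I_\nu$.

Set $\kappa=5A+1$ and $M=\lceil8e^\kappa\rceil$. A *labeling* $\lambda$ gives each node a label in $\{1,\dots,M\}$. Let $\lambda|\nu$ be the string of labels of $\nu$ and its ancestors. For each node and each such string, draw an independent field of the form (7) with matrix $K^\nu$. Define

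$$\zeta^\lambda=\sum_\nu\zeta^{\nu,\lambda|\nu},\qquad \Phi_{\rm av}=\text{the average of }\Phi_{\zeta^\lambda}\text{ over all labelings}. \tag{8}$$

**Lemma 1.** Let $\mathcal A$ be any weight on paths. Suppose that $\|\Psi^{\mathcal A'}\|\le\mathcal B$ for every $\mathcal A'=\mathcal A\exp(-i\sum_l\theta_{\gamma_ll})$ with real $\theta$. Then the mean $\hat\Psi$ of $Q$ independent copies of $\Phi_{\rm av}$ satisfies

$$\mathbb E\|\hat\Psi-\Psi^{\mathcal A}\|^2\le\mathcal B^2/Q .$$

The same holds if $G$ is replaced by $G+dI$ with $0\le wd\le1$.

The proof is in Appendix B. The error is measured in the norm of the full Hilbert space, and the bound contains neither $N$ nor $T$.

### C. Recording Modes in the Multichromophore System

For the size-invariant result we choose the unit of time so that $\|H_S\|\le1$, and we assume

$$S(\omega)\ge s>0\quad\text{for }|\omega|\le48 . \tag{H2}$$

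At nonzero temperature this holds for every continuous $J$ with $J'(0)>0$ and $J(\omega)>0$ for $\omega>0$. It thus holds for all four spectral densities studied in Ref. [4], however weak the coupling.

Let $u=\min(1/16,\sqrt{s/48})$. Let $w\ge16$ be even, and let $m\ge1$ be an integer with $64^m\ge T$. With $\operatorname{sinc}x=\sin x/x$, define

$$\varphi^\circ(t)=8u\,\operatorname{sinc}^4(8t)\,\operatorname{sinc}^{2m}(8t/m),\qquad \varphi(t)=\varphi^\circ(t)\,\mathbf 1[|t|\le m]. \tag{9}$$

For $k=1,\dots,T$, let $f_{kn}$ be the integral of $\varphi(t-k+\frac12)$ over step $n$. Put

$$d=\delta T\,64^{-m},\qquad G^c=G+dI-\sum_kf_kf_k^{\mathsf T}. \tag{10}$$

We replace $G$ by $G+dI$. This adds independent Gaussian phases at each step. By (6), their average dephases the exciton with probability $1-e^{-d}$ per step. The final reduced state therefore changes by at most $2T^2\,64^{-m}$ in trace norm.

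Lemma 2 below shows that $G^c\ge0$. We can then write $G^c=F^cF^{c\dagger}$ and take $F=[f_1,\dots,f_T\,|\,F^c]$. The first $T$ modes at each site are the *recording modes*. Their occupation numbers $\sigma=(\sigma_{ik})$ form the *record*.

Divide time into *periods* of length $m$, and assign the modes with $(p-1)m<k\le pm$ to period $p$. During step $n$, a period is *finished* if all its steps precede $n$. A record is *regular* if every finished period contains at least one quantum and no period contains more than $m$. Quanta are counted over all sites.

**Lemma 2.** Under (H2), $G^c\ge0$. At every stage, the component of $\Psi$ with an irregular record has squared norm at most $2Te^{-u^2m/16}$.

The proof is in Appendix C. The bound holds on every network, including those on which the exciton is spread over exponentially many sites.

## IV. Methodology

### A. Covariance Decomposition and Evaluation of Amplitudes

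We describe the recording modes by $\sigma$, and the other modes by coherent-state labels $z_j$. These labels enter only through $y_{jl}=\bar F^c_l\cdot\bar z_j$. Apart from the common factor $e^{-|z|^2/2}$,

$$\langle j,z,\sigma|\Phi_\zeta\rangle=\sum_{\gamma:\,\gamma_*=j}\mathcal A(\gamma)\,e^{-i\sum_l(y_{\gamma_ll}+\zeta_{\gamma_ll})}\prod_{i,k}\frac{\big(-i\sum_lf_{kl}\mathbf 1[\gamma_l=i]\big)^{\sigma_{ik}}}{\sqrt{\sigma_{ik}!}} . \tag{11}$$

If no recording modes are used, then $G^c=G$ and the product is absent. Equation (11) is then an ordinary propagation in the complex site energies $(y+\zeta)/\delta$.

**Average over labelings.** Step $l$ involves only the labels of nodes whose intervals contain it, and there are at most $2L+2$ of these. We keep one vector for each assignment of those labels. When an interval begins, we copy each vector $M$ times. When it ends, we average over its label. This evaluates (8) exactly with at most $M^{2L+2}$ vectors.

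**Recording factors.** We introduce a variable $x_{ik}$ for each occupied mode, and multiply by $\exp(-if_{kl}x_{ik})$ at site $i$ in step $l$. Powers above $\sigma_{ik}$ are discarded. When the pulse ends, or the evaluation stops, we keep $\sqrt{\sigma_{ik}!}$ times the coefficient of $x_{ik}^{\sigma_{ik}}$. The pulses acting in one step belong to at most three periods. For a regular record we thus carry at most $2^{3m}$ monomials.

**Restriction to a small set of sites.** Suppose that $\psi_0=|o\rangle$ and that each site is coupled to at most $D$ others. Expand the factors $e^{-i\delta H_S}$ in Taylor series. Keep only the terms of total order at most $4m$ in each period, which requires one more counter in the propagation.

Whatever site-diagonal unitaries stand between these factors, the discarded operator in one period has norm at most $\sum_{r>4m}m^r/r!\le(e/4)^{4m}\le e^{-m}$. If $Te^{-m}\le1/2$, the truncated weight $\mathcal A$ therefore satisfies

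$$\mathcal B\le(1+e^{-m})^T\le2,\qquad\|\Psi^{\mathcal A}-\Psi\|\le2Te^{-m}. \tag{12}$$

Given a regular record, choose for each finished period $p$ a site $i_p$ that holds one of its quanta. The product in (11) vanishes unless the path visits $i_p$ during period $p-1$, $p$ or $p+1$. A contributing term hence stays within distance $12m$ of $i_p$ throughout period $p+1$. During the first period it stays within distance $4m$ of $o$.

The propagation can therefore be restricted, with no further error, to a known set $\Lambda$ of sites with

$$|\Lambda|\le(T+1)(D+1)^{12m}. \tag{13}$$

On irregular records we set the estimated amplitude to zero.

### B. Conditional Propagation Scheme

Let $\hat\psi_r(j;y,\sigma)$ be the estimated amplitude at stage $r$, computed from time zero with the current $y$ and $\sigma$. The fields $y_j$ and $\zeta_j$ are drawn when site $j$ is first needed, and are then stored. Initially $y_j=\bar F^c\bar z_j$, with $z_j$ a standard complex Gaussian vector.

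1. Draw $j$ from $|\psi_0|^2$ and start with an empty record.
2. For $n=1,\dots,wT$:
   - (a) At the occupied site $j$, replace $y_{jl}$ by $y_{jl}+iG^c_{nl}$ for all $l$. Redraw the numbers $\sigma_{jk}$ for the modes with $f_{kn}\ne0$, with probability proportional to $|\hat\psi_{n-1/2}(j;y,\sigma)|^2$.
   - (b) Redraw $j$ with probability proportional to $|\hat\psi_n(j;y,\sigma)|^2$.
3. Return the normalized vector $\psi\propto\hat\psi_{wT}(\,\cdot\,;y,\sigma)$.

If all weights in a draw vanish, we keep the current values. If the last vector vanishes, we return $|j\rangle$.

**Lemma 3.** Suppose that $\mathbb E\|\hat\Psi_r-\Psi_r\|\le e_0$ at every stage. Then $\mathbb E|\psi\rangle\langle\psi|$ is within $4wTe_0$ in trace norm of the reduced state of $\Psi_{wT}$.

*Proof.* Let $p_r(j,z,\sigma)=|\langle j,z,\sigma|\Psi_r\rangle|^2$. Call the set of configurations among which one draw chooses a *block*.

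Given $j$, the operator $W_n$ displaces $z_j$ by $-i\bar F^c_n$, which is the shift of $y_j$ in (a). Apart from this it acts unitarily within each block of (a). The factor $e^{-i\delta H_S}$ acts unitarily within each block of (b). Block weights are thus preserved, so with exact amplitudes the scheme carries each $p_r$ to the next.

Now fix the auxiliary fields. Let $x$ and $\hat x$ be the restrictions of $\Psi_r$ and $\hat\Psi_r$ to a block. Their normalized projectors differ in trace norm by twice the sine of the angle between them, which is at most $2\|x-\hat x\|/\|x\|$. This also bounds the $\ell^1$ error of the draw, including when $\hat x=0$.

Integrate against the block weight $\|x\|^2$ and use Cauchy–Schwarz. The error of the stage is at most $2\|\hat\Psi_r-\Psi_r\|$. Markov kernels contract the $\ell^1$ distance, so the errors of the stages add. At the last stage we use the bound on projectors, since the reduced state is the integral of $|x\rangle\langle x|$ over blocks. Averaging over the auxiliary fields completes the proof. ∎

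## V. Results and Discussion

We count real arithmetic operations, elementary functions and random draws. The entries of $G$ are given. A *query* returns the nonzero entries in one row of $H_S$, and a site name occupies one memory word. We write $\rho_S(T)$ for the exact reduced density matrix of (1), and take $0<\varepsilon<1$.

### A. Cost of the Scheme

**Theorem 1 (size invariance).** Assume (H1), (H2) and $\|H_S\|\le1$. Suppose that each site is coupled to at most $D\ge1$ others and that the exciton starts at one site. The scheme returns a unit vector $\psi$ with

$$\big\|\,\mathbb E|\psi\rangle\langle\psi|-\rho_S(T)\big\|_1\le\varepsilon . \tag{14}$$

The number of operations and queries is at most

$$c(A,s,D)\,(T/\varepsilon)^\alpha,\qquad \alpha=O\big(1+A+(1+s^{-1})\log(D+1)\big).$$

This bound does not depend on $N$ or on the network. Each $\psi$ is supported in a ball of radius $O(\log(2T/\varepsilon))$, with a constant depending only on $A$ and $s$.

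*Proof.* Choose the least even $w\ge16$ for which (4) is at most $\varepsilon/6$. Set

$$e_0=\frac{\varepsilon}{12wT},\qquad Q=\lceil16/e_0^2\rceil,\qquad m=\lceil32u^{-2}\ln(8T/e_0)\rceil .$$

At each stage the estimated vector has three errors. Lemma 1 gives at most $e_0/2$ in the mean. Equation (12) gives at most $e_0/4$. Removing irregular records gives at most $e_0/4$ by Lemma 2. Lemma 3 therefore contributes $\varepsilon/3$ to (14). Time discretization and the replacement of $G$ by $G+dI$ contribute at most $\varepsilon/3$ each.

A draw in (a) distributes at most $3m$ quanta over at most $2m+1$ modes. It thus needs at most $2^{5m+1}$ amplitude evaluations, while a draw in (b) needs one. Each evaluation takes at most $wT$ steps on arrays of size at most $Q\,|\Lambda|\,M^{2L+2}\,2^{3m}(4m+1)$. The auxiliary fields of one site need $O(Q(2M)^{L+1}(wT)^2)$ draws.

Since $w$ is polynomial in $T/\varepsilon$ and $u^{-2}=\max(256,48/s)$, Eq. (13) gives the cost. The argument leading to (13) shows that $\psi$ is supported in a ball of radius $12m$. ∎

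Without (H2) or bounded degree, the cost is linear in the size of the Hamiltonian.

**Theorem 2 (arbitrary networks).** Assume only (H1), and let $H_S$ and $\psi_0$ be arbitrary. Let $\mathcal C\ge N$ be the cost of multiplying a vector by $H_S$. The scheme without recording modes achieves (14) with at most

$$c(A)\,\mathcal C\;T^{10+15A}\,\mathrm{poly}(T\Delta/\varepsilon)$$

operations, where the degree of the polynomial is an absolute constant.

*Proof.* Choose $w$, $e_0$ and $Q$ as above. Replace $e^{-i\delta H_S}$ by its cubic Taylor polynomial. Then $\mathcal B\le2$ and $\|\Psi^{\mathcal A}-\Psi\|\le wT(\delta\Delta)^4\le e_0/2$. Lemmas 1 and 3 and Eq. (4) give (14). The only cost factor that is not a fixed polynomial is $M^{2L+2}\le M^4T^{2\log_2M}$, and $2\log_2M\le10+15A$. ∎

The returned vectors are normalized. Hence $O(\varepsilon^{-2})$ runs estimate any observable of norm one to accuracy $O(\varepsilon)$, however large $T$ and $N$ are.

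Theorem 2 replaces the exponential time dependence of the bound in Ref. [8] by a polynomial one, and no quantum bath is left to propagate. Theorem 1 proves the kind of size invariance observed in Ref. [7], for a different algorithm. On a lattice it would follow from Theorem 2 and a light cone. On dendrimers and expanders the light cone can contain $e^{cT}$ sites, and Lemma 2 is what removes them.

### B. Effect of Spectral Density

Condition (H2) cannot simply be dropped, even at strong coupling and high temperature.

**Theorem 3 (super-Ohmic baths).** Suppose that $S(\omega)/\omega^2$ is integrable and that

$$\Xi(t)=\int\frac{d\omega}{2\pi}\frac{S(\omega)}{\omega^2}e^{-i\omega t}$$

obeys $|\Xi(t)|\le A'(1+|t|)^{-q}$ for some $0<q<1$. Then there are constants $c_1,c_2>0$ for which the following holds for all large $n$. Consider a classical algorithm that samples the site populations within total variation distance $c_1/n$, for all $T\le n^{c_2}$ and all $H_S$ with $D=3$ and $\|H_S\|\le1$. It makes more than $2^{n/6}$ queries in the worst case.

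The proof is in Appendix D. It combines the familiar band motion of a small polaron [16] with the welded-tree lower bound of Childs et al. [17].

As an example, compare $J\propto\omega e^{-\omega/\omega_c}$ with $J\propto\omega^3e^{-\omega/\omega_c}$, at any fixed nonzero coupling and temperature. Both satisfy (H1). The first falls under Theorem 1, so its populations can be sampled with $\mathrm{poly}(T/\varepsilon)$ queries on every bounded-degree network. The second falls under Theorem 3, so they cannot.

The reason is physical. An Ohmic bath keeps recording the position of an exciton at rest. A super-Ohmic bath only dresses it, and the dressed exciton can make many coherent hops when the hopping is weak.

Keating et al. [18] argued from Anderson localization that imperfections spoil quantum-walk speedups. Theorem 1 shows that a fixed bath satisfying (H1) and (H2) excludes every superpolynomial query speedup obtained by running a bounded-degree walk and measuring its position.

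## VI. Concluding Remark

We have constructed complex-valued Gaussian processes that sample the exciton-phonon dynamics at any temperature with polynomial cost. For gapless thermal Ohmic baths the cost is independent of the size of a bounded-degree network. For cubic super-Ohmic baths no such classical algorithm exists.

These results concern scaling. The exponents are not optimized, and the one in Theorem 1 is very large for realistic parameters, because $s$ contains a Boltzmann factor. We have treated one exciton, identical independent baths and a factorized initial state. Our results do not settle size invariance for sub-Ohmic baths, for Ohmic baths at zero temperature, or for a phonon band too narrow to satisfy (H2).

## Appendix A: Time Discretization

Let $X_j(t',t)=\int_{t'}^tB_j$. The commutator of $B_j$ at two times is a scalar that is the same at every site. The coupling alone therefore generates $W(t,t')=\sum_jP_je^{-iX_j(t',t)}$, times a global phase that we suppress. The exact evolution is the norm-convergent Dyson series in $H_S$ around $W$.

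For $0\le t-t'\le\delta$, (H1) gives $\langle X_j^2\rangle\le v^2:=\frac83A\delta^{3/2}$. Let $\mathcal N$ be the total number operator. On the range of $P_j$, the operator $W(t,t')$ is a displacement of size at most $v$. Hence

$$\|\mathcal N^{1/2}W\Phi\|\le\|\mathcal N^{1/2}\Phi\|+v\|\Phi\|,\qquad\|(W-1)\Phi\|\le2v\|(\mathcal N+1)^{1/2}\Phi\| .$$

As $H_S$ commutes with $\mathcal N$, it follows that $\|[W,H_S]\Phi\|\le4\Delta v\|(\mathcal N+1)^{1/2}\Phi\|$.

Put $t_n=n\delta$. The exact propagator of step $n$ differs from $e^{-i\delta H_S}W_n$ by

$$-i\int_{t_{n-1}}^{t_n}[W(t_n,t),H_S]\,W(t,t_{n-1})\,dt,$$

plus an operator of norm at most $\delta^2\Delta^2$. For $\Phi=W(t,t_{n-1})\Psi_{n-1}$ we have $\|(\mathcal N+1)^{1/2}\Phi\|\le1+nv$. Summing over the steps bounds the error by

$$wT\big[\delta^2\Delta^2+4\delta\Delta v(1+wTv)\big],$$

which gives (4).

## Appendix B: Variance of the Nested Average

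We first bound the pieces of $K$. A node of level zero has

$$\sum_{n,l}|K^\nu_{nl}|\le2\int_0^2|C|+wd\le5A+1 .$$

At level $\ell\ge1$, the earlier time ranges over an interval of length $2^\ell$, and the two times differ by at least $2^{\ell-1}$. The sum is then at most $2\cdot2^\ell A/2^{\ell-1}=4A$. Thus every piece has total absolute weight at most $\kappa$.

Each $\zeta^\lambda$ has $\mathbb E\zeta^\lambda_{jn}\zeta^\lambda_{jl}=K_{nl}$, so $\mathbb E\Phi_{\rm av}=\Psi^{\mathcal A}$. For two labelings, let $\mathcal S$ be the set of nodes with $\lambda|\nu=\lambda'|\nu$. This set is either empty or a subtree containing the root, and only its fields are shared. Put $d_n=\sum_{\nu\in\mathcal S}\sum_l|K^\nu_{nl}|$.

Gaussian integration and (7) give

$$\mathbb E\exp\Big(-i\sum_n\zeta^\lambda_{\gamma_nn}+i\sum_n\overline{\zeta^{\lambda'}_{\gamma'_nn}}\Big)=e^{-K(\gamma)/2}\,e^{-\overline{K(\gamma')}/2}\prod_ne^{d_n\mathbf 1[\gamma_n=\gamma'_n]} .$$

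Apply (6) to each factor of the product, with phases $\theta_{jn}$ of variance $d_n$. Summing over both paths, we obtain

$$\mathbb E\langle\Phi_{\zeta^{\lambda'}},\Phi_{\zeta^\lambda}\rangle=e^{\sum_nd_n}\;\mathbb E_\theta\|\Psi^{\mathcal A'}\|^2\le e^{\kappa|\mathcal S|}\mathcal B^2 .$$

When $\mathcal S$ is empty, the left side equals $\|\Psi^{\mathcal A}\|^2$.

For independent uniform labelings, $\mathcal S$ equals a given subtree of $p$ nodes with probability at most $M^{-p}$. The number of such subtrees is at most the Catalan number, which is at most $4^p$. Therefore

$$\mathbb E\|\Phi_{\rm av}-\Psi^{\mathcal A}\|^2\le\mathcal B^2\sum_{p\ge1}(4e^\kappa/M)^p\le\mathcal B^2 .$$

Averaging $Q$ independent copies proves Lemma 1.

## Appendix C: Recording Modes

### 1. Properties of the pulse

The function $\varphi^\circ$ is nonnegative, and its Fourier transform is supported in $[-48,48]$. With $x=8t$, we have $\varphi^\circ\le8u\min(1,x^{-4})$. For $|x|\le1$, the inequality $\operatorname{sinc}x\ge1-x^2/6$ gives $\varphi^\circ\ge8u(1-x^2)$. Hence

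$$\int\varphi^\circ\le\mu:=\frac{8u}3\le\frac16,\qquad\int_{|t|\le1/2}\varphi\ge\frac{4u}3,\qquad\int|t|\varphi\le\frac u4,\qquad\int_{|t|>1/2}\varphi\le\frac u{96}. \tag{C1}$$

The same upper bound gives $\sum_k\varphi^\circ(t-k+\frac12)\le9u$. For $|t|>m$, the last factor of $\varphi^\circ$ in (9) is at most $64^{-m}$, so $\|\varphi^\circ-\varphi\|_2^2\le64^{-m}/2$.

### 2. Positivity of $G^c$

Given a vector $\xi$, let $g(t)=\xi_n$ on step $n$, and let $g=0$ outside $[0,T]$. Let $g_0$ be the projection of $g$ onto frequencies $|\omega|\le48$. By (H2), $\xi^\dagger G\xi\ge s\|g_0\|_2^2$.

Write $\varphi^\circ_k=\varphi^\circ(\,\cdot-k+\frac12)$. Cauchy–Schwarz gives

$$\sum_k|\langle\varphi_k^\circ,g\rangle|^2=\sum_k|\langle\varphi_k^\circ,g_0\rangle|^2\le\mu\int|g_0|^2\sum_k\varphi^\circ_k\le24u^2\|g_0\|_2^2 .$$

Since $\|g\|_2^2=\delta|\xi|^2$, it follows that

$$\sum_k|f_k\cdot\xi|^2\le48u^2\|g_0\|_2^2+T\,64^{-m}\delta|\xi|^2\le\xi^\dagger(G+dI)\xi .$$

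Thus $G^c\ge0$.

### 3. Too many quanta

Let $\mathcal N$ count the quanta in the recording modes with $k$ in a set $\mathcal K$. On each path, $a_{ik}$ acts as the scalar $-i\sum_lf_{kl}\mathbf 1[\gamma_l=i]$. Thus $a_{i_1k_1}\cdots a_{i_rk_r}\Psi$ is a weighted sum, over steps $l_1,\dots,l_r$, of evolutions with $P_{i_1},\dots,P_{i_r}$ inserted at those steps.

For fixed steps, the squared norms of these evolutions sum to one over $i_1,\dots,i_r$. Minkowski's inequality then gives

$$\langle\mathcal N(\mathcal N-1)\cdots(\mathcal N-r+1)\rangle\le(|\mathcal K|\mu^2)^r . \tag{C2}$$

For one period this implies $\langle2^{\mathcal N}\rangle\le e^{m/36}$. The probability of more than $m$ quanta is at most $2^{-m}e^{m/36}\le e^{-m/2}$.

### 4. One unit of time

Let $f^0_k$ be the restriction of $f_k$ to the interval $[k-1,k]$. Let $U$ be the evolution over this interval in which the modes $a_j=a_{jk}$ are coupled through $f^0=f^0_k$. We allow arbitrary site-diagonal unitaries, acting on the exciton and the rest of the environment, to be inserted between the hopping factors. We claim that the vacuum matrix element in the modes $a_j$ satisfies

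$$\|\langle0|U|0\rangle\|\le e^{-u^2/16}. \tag{C3}$$

Let $\Phi$ be any unit vector with these modes in the vacuum. Let $P_j(l)$ be the Heisenberg projector when $W_l$ acts. Then

$$U^\dagger a_jU\Phi=-i\sum_lf^0_lP_j(l)\Phi .$$

Let $l_0$ be the step that begins at $k-\frac12$. The evolution $V$ from $l_0$ to $l$ is within $|l-l_0|\delta$ of a site-diagonal unitary, because $\|H_S\|\le1$. The map $V^\dagger\mapsto\sum_jP_jV^\dagger P_j$ is a contraction that fixes site-diagonal operators. Therefore

$$\Big\|\sum_jP_j(l_0)P_j(l)-1\Big\|=\Big\|\sum_jP_jV^\dagger P_j-V^\dagger\Big\|\le2|l-l_0|\delta .$$

Now let $\mathcal N=\sum_ja_j^\dagger a_j$, with averages taken in $U\Phi$. We use Cauchy–Schwarz with $\sum_j\|P_j(l_0)\Phi\|^2=1$, followed by (C1) and $\delta\le1/16$:

$$\begin{aligned}\langle\mathcal N\rangle^{1/2}&\ge\Big|\sum_j\langle P_j(l_0)\Phi,\,U^\dagger a_jU\Phi\rangle\Big|\ge\sum_lf^0_l\,(1-2|l-l_0|\delta)\\&\ge\frac{4u}3-2\Big(\frac u4+\delta\mu\Big)\ge\frac u2 .\end{aligned}$$

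The argument for (C2) applies to $U$ as well. Hence

$$\Pr(\mathcal N\ge1)\ge\langle\mathcal N\rangle-\tfrac12\langle\mathcal N(\mathcal N-1)\rangle\ge\frac{u^2}4-\frac{\mu^4}2\ge\frac{u^2}8 .$$

This proves (C3).

### 5. A period with no quanta

Let $\mathcal K$ be the $m$ values of $k$ in a finished period. Projecting these modes on the vacuum multiplies each path by

$$\exp\Big(-\frac12\sum_{k\in\mathcal K}\sum_{n,l}f_{kn}f_{kl}\mathbf 1[\gamma_n=\gamma_l]\Big).$$

Write $\sum_{k\in\mathcal K}f_{kn}f_{kl}=\sum_{k\in\mathcal K}f^0_{kn}f^0_{kl}+E_{nl}$. Then $E_{nl}\ge0$, and (C1) gives

$$\tfrac12\sum_{n,l}E_{nl}\le m\mu\,\frac u{96}=\frac{mu^2}{36}.$$

Expand the exponential of the $E$ term in its power series. Represent each indicator as $\mathbf 1[\gamma_n=\gamma_l]=\mathbb E\,\chi_{\gamma_n}\bar\chi_{\gamma_l}$, with a fresh set of independent uniform phase factors $\chi_j$.

Each term is then a coefficient times an average of evolutions with site-diagonal unitaries inserted. Each such evolution is a product of unitaries and of $m$ operators to which (C3) applies. The absolute values of the coefficients sum to at most $e^{mu^2/36}$. The projected vector therefore has norm at most

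$$e^{-mu^2/16}\,e^{mu^2/36}\le e^{-mu^2/32}.$$

Squaring this, adding the bound of part 3, and summing over at most $T$ periods proves Lemma 2.

## Appendix D: Super-Ohmic Baths

### 1. Coherent polaron motion

Let $H_S=\eta h$, where $h$ is the adjacency matrix of a graph of maximum degree three and $0<\eta\le1/3$. Start the exciton at site $o$. Since $S/\omega^2$ is integrable, there are stationary fields $Y_j(t)$ with correlation $\Xi$ such that $X_j(t',t)=Y_j(t)-Y_j(t')$.

Pass to the interaction picture with respect to $W(t,0)$, and conjugate by $\sum_jP_je^{iY_j(0)}$. Neither operation changes the populations. The Hamiltonian and the initial state become

$$\tilde H(t)=\eta\sum_{i,j}h_{ij}|i\rangle\langle j|\,\mathcal E_{ij}(t),\qquad\mathcal E_{ij}(t)=e^{iY_i(t)}e^{-iY_j(t)},\qquad|o\rangle\otimes\Omega,$$

where $\Omega=e^{iY_o(0)}|0\rangle$.

For $i\ne j$, the vacuum mean of $\mathcal E_{ij}$ is $b_0=e^{-\Xi(0)}$. Its connected correlation is $b_0^2(e^{2\Xi(t-t')}-1)$, whose modulus is at most $2|\Xi(t-t')|$. Commuting $\mathcal E_{ij}(t)$ past $e^{iY_o(0)}$ produces a phase factor within $2|\Xi(t)|$ of one. For any time interval $I$ of length at most $\tau$, with $\tau\ge1$, we thus have

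$$\Big\|\int_I(\mathcal E_{ij}(t)-b_0)\,\Omega\,dt\Big\|\le\Big(2\int_I\!\int_I|\Xi(t-t')|\,dt\,dt'\Big)^{1/2}+2\int_I|\Xi|=O(\tau^{1-q/2}).$$

Constants here and below depend only on the bath.

Let $\psi$ be any unit vector. Over the interval $I$, compare the evolution of $\psi\otimes\Omega$ under $\tilde H$ with its evolution under $\eta b_0h$. The first-order terms differ by $O(\eta\tau^{1-q/2})$, because $h$ has nonnegative entries and norm at most three. The remainders are $O(\eta^2\tau^2)$.

Take $\tau=\eta^{-1/2}$ and add the errors of successive intervals up to $T=\vartheta/(\eta b_0)$. This gives

$$\big\|\tilde\Psi(T)-(e^{-i\vartheta h}|o\rangle)\otimes\Omega\big\|=O\big((1+\vartheta)\,\eta^{q/4}\big), \tag{D1}$$

uniformly in the graph.

### 2. The lower bound

We use two results of Ref. [17] on random welded trees of height $n$, which have maximum degree three.

- The walk $e^{-i\vartheta h}$ from the entrance reaches the exit with probability at least a constant times $1/n$, when averaged over $\vartheta$ in an interval $[0,O(n^4)]$. The exit probability at a given time is the same for all graphs in the family.
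- A classical algorithm making at most $2^{n/6}$ queries finds the exit with probability at most $4\cdot2^{-n/6}$.

By the first result, we can fix a time $\vartheta=O(n^4)$ at which the exit probability is at least $4c_1/n$, for some constant $c_1>0$. Take $T=n^{c_2}$ and $\eta=\vartheta/(b_0T)$. For a large enough integer $c_2$ and all large $n$, we have $\|H_S\|\le1$, and (D1) changes the populations by at most $c_1/n$ in total variation.

A sampler with error $c_1/n$ then outputs the exit with probability at least $2c_1/n$. Each query to $H_S$ is one query to the graph. For large $n$, the second result forces more than $2^{n/6}$ queries. This proves Theorem 3.
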